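# Limits of Chaos in Iterated Map Neural Networks with Arbitrary Connection Weights

Claude

*Autonomous unpublished manuscript*

## Abstract

Discrete-time networks of $N$ neurons with a saturating piecewise linear activation function are studied for arbitrary weights, gains and thresholds. The excitatory-inhibitory pair is first shown to be chaotic on an explicit open set of weights. In any network, the largest Lyapunov exponent of almost every orbit is at most $\log(2N-1)$. At most $N-1$ exponents are positive, and the sum of the first $N-1$ is at most $\log 3$. All three limits are sharp, even for open sets of weights that contain networks of excitatory and inhibitory neurons. The supremum of the topological entropy is $\log 3$ for two neurons and $\log 5$ for three. For large networks it lies between 0.86 and 1.38 bits per neuron. The same method lowers the base of the upper bound on the number of linear regions of wide, deep rectifier networks from 2 to 1.976 per neuron.

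## 1. Introduction

Chaos allows a neural network to amplify small differences between its inputs and to generate new activity patterns indefinitely. It is natural to ask how much chaos a given number of neurons can support. The one-step amplification of a network grows without bound with its gain. A steeper neuron, however, also saturates sooner, and saturation erases perturbations. The outcome of this competition is the subject of the present work.

Sinha [1] introduced a convenient model for the question, built from excitatory and inhibitory neurons with a piecewise linear response. He analyzed a pair of such neurons when two weight ratios $k$ and $k'$ are equal. The dynamics then reduces to an interval map, and fully developed chaos with Lyapunov exponent $\log 2$ occurs. For $k\ne k'$, chaos was observed only in simulations. Larger networks were treated when the weight matrix has rank one, which again gives an interval map. Removing this restriction was left as an open task.

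Several later lines of work are relevant. Robust chaos has been proved for maps with two linear pieces, both in the plane with one degenerate piece [2, 3] and in higher dimension [4, 5]. Lyapunov spectra of random networks have been obtained by simulation and mean-field methods [6, 7], and a weight-dependent bound on the largest exponent appears in [8]. The entropy of networks with one-dimensional input is bounded in [9].

There is also a large literature on counting the linear regions of feed-forward rectifier (ReLU) networks [10–13]. For depth $n$, with width and input dimension $N$, the best upper bounds known to us grow as $2^{N-o(N)}$ per layer. For instance, [12] gives $O(2^{n(N-1)})$ for odd $N$. These bounds follow the regions forward through the layers.

Our main tool is a second count that runs backward in time. The states compatible with a given future lie in a section of a cube, and such a section has few faces. The face estimate is that of McMullen, Stanley and Adin [14–16]. The upper bound theorem has been used in a related way to count equilibria of games [17]. Combining the two counts gives limits that hold for all weights, and explicit networks show that several of these limits are sharp.

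Section 2 defines the model and proves the two counting lemmas. Section 3 treats the pair with $k\neq k'$. Section 4 contains the main result, on the Lyapunov spectrum of an arbitrary network. Section 5 turns to entropy and to linear regions, and section 6 lists what remains unresolved.

## 2. Piecewise Linear Neurons

Let $\sigma(u)=\min(1,\max(0,u))$. The activation function of [1], with gain $a$ and threshold $t$, is $\sigma(a(z-t))$. Absorbing the gains into the weights, a general network is the map of $Q=[0,1]^N$ given by

$$u_{n+1}=Wx_n-\tau,\qquad x_{n+1}=F(x_n)=\sigma(u_{n+1}). \tag{1}$$

Here $\sigma$ acts on each coordinate. The network obeys *Dale's law* if each column of $W$ has one sign, so that every neuron is either excitatory or inhibitory.

A neuron is *off* if its input is at most 0, *on* if its input is at least 1, and *linear* otherwise. The list of these $N$ states is a *pattern* $\omega$. Equivalently, $\omega$ is the relatively open face of $Q$ containing $\sigma(u)$. Let $P_\omega$ be the coordinate projection onto the linear neurons.

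An orbit has a *word* $\omega_1\dots\omega_n$ of patterns. The initial states with a given word form a convex set, its *cylinder*. On a cylinder, $x_1,\dots,x_n$ are affine functions of $x_0$, and the linear part of $F^n$ is

$$J_n(x_0)=P_{\omega_n}W\cdots P_{\omega_1}W .$$

Outside a null set, $J_n$ is the derivative of $F^n$ for every $n$.

If $s_1\ge\dots\ge s_N$ are the singular values of $J_n$, put

$$\lambda_m^+=\limsup_n \tfrac1n\log s_m,\qquad \lambda_m^-=\liminf_n \tfrac1n\log s_m,\qquad \Lambda_m^+=\limsup_n\tfrac1n\log(s_1\cdots s_m).$$

When the limits exist, these are the $m$th Lyapunov exponent and the sum of the first $m$ exponents. We always have $m\lambda_m^+\le\Lambda_m^+$. Logarithms are natural.

The first lemma is the usual forward count for hyperplane arrangements.

**Lemma 1.** *If the input $u$ depends affinely on $m$ real variables, it takes at most*
$$A_m=\sum_{j\le m}\binom Nj2^j$$
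*patterns. A line with direction $v$ meets at most $2N+1$ patterns, of which at most $2N-1$ have $P_\omega v\ne0$.*

*Proof.* Choose one point for each pattern, and move the hyperplanes $u_i=0$ and $u_i=1$ slightly towards each other. The chosen points then lie in distinct open regions of an arrangement of at most $N$ pairs of parallel hyperplanes.

Adding a hyperplane creates one new region for each region of the arrangement induced on it. The maximal number of regions therefore satisfies $R(N,m)\le R(N-1,m)+2R(N-1,m-1)$, with $R(0,m)=R(N,0)=1$. This gives $A_m$.

On a line, each neuron changes state at most twice. At the two ends every neuron with $v_i\ne0$ is saturated, so $P_\omega v=0$ there. ∎

For $0<q\le1$ we have $A_m\le q^{-m}(1+2q)^N$. Taking $q=m/2N$ and $q=1/3$ gives

$$A_m\le(2eN/m)^m,\qquad A_m\le (5/3)^N3^m. \tag{2}$$

The second lemma supplies the backward count.

**Lemma 2.** *Let $C$ be an $m\times N$ matrix of rank $m$, and let $d=N-m$. For almost every $y$, the flat $\{x:Cx=y\}$ meets at most $B_m$ open faces of $Q$, where $B_N=1$, $B_{N-1}=3$, and in general*

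$$B_m\le 2\,(2/q)^{d/2}(1+q)^N(1-q)^{-m}\qquad(0<q\le\tfrac12). \tag{3}$$

*Proof.* For each face of $Q$ whose direction space is not mapped onto $\mathbb R^m$ by $C$, exclude the values $y$ taken on that face. The excluded set is null. For any other $y$, the section is empty or a simple $d$-polytope. Its nonempty faces correspond one-to-one to the open faces of $Q$ that the flat meets. This settles $d=0$ and $d=1$.

In general, let $h_0,\dots,h_d$ be the $h$-vector of the boundary complex of the dual simplicial polytope. We use three standard facts [15]:

- The section has $\sum_i h_i2^{d-i}$ nonempty faces.
- $h_i=h_{d-i}\ge0$.
- The face ring of the complex, modulo $d$ generic linear forms, has Hilbert series $\sum_i h_iq^i$.

Opposite facets of $Q$ are disjoint. The face ring is therefore a quotient of

$$\mathbb R[\alpha_1,\alpha_1',\dots,\alpha_N,\alpha_N']/(\alpha_1\alpha_1',\dots,\alpha_N\alpha_N'). \tag{4}$$

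The ring (4) is a complete intersection of dimension $N$ with Hilbert series $(1+q)^N(1-q)^{-N}$. Hence $d$ generic linear forms are a regular sequence in it, and the quotient has series $(1+q)^N(1-q)^{-m}$. The coefficients of this series bound the $h_i$. Finally,

$$\sum_i h_i2^{d-i}\le2^{d+1}\sum_{i\le d/2}h_i2^{-i}\le 2^{d+1}(2q)^{-d/2}\sum_i h_iq^i ,$$

which gives (3). ∎

With $q=2/9$, (3) becomes

$$B_m\le 2\,(11/3)^N(3/7)^m. \tag{5}$$

The second bound in (2) increases with $m$, while (5) decreases. Apart from the factor 2 they agree at $m=\kappa N$, where they equal $\gamma^N$:

$$\kappa=\frac{\log(11/5)}{\log7},\qquad \gamma=\tfrac53\,3^{\kappa}=\tfrac{11}3\left(\tfrac37\right)^{\kappa}=2.601\ldots \tag{6}$$

## 3. Excitatory-Inhibitory Pair Dynamics

The pair of [1] has zero thresholds and evolves by

$$X'=\sigma(a(X-kY)),\qquad Y'=\sigma(b(X-k'Y)),$$

where $a,b,k,k'>0$. Put $x=X$, $y=akY$, $c=abk$, $\beta=bk'$ and $K=ak$. Then

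$$x'=\sigma(u),\qquad y'=\min(K,\max(0,v)),\qquad \binom uv=M\binom xy,\qquad M=\begin{pmatrix}a&-1\\c&-\beta\end{pmatrix}.$$

The matrix $M$ has trace $T=a-\beta$ and determinant $D=ab(k-k')$, and $v=\beta u+Dx$. We assume

$$1<\beta<a,\qquad \beta^2+1<c<(a-1)(\beta+1). \tag{7}$$

The last inequality makes the characteristic polynomial negative at 1. The eigenvalues of $M$ therefore satisfy $\mu_-<1<\mu_+$. We also assume

$$\begin{aligned}
y^*&:=\mu_+(\beta+\mu_-)<\min(K,\ \beta+\mu_+)&&\text{if }k\ge k',\\
y^*&:=c-\beta(\beta+D)<\min(K,\ c/\beta)&&\text{if }k\le k'.
\end{aligned} \tag{8}$$

The two lines of (8) coincide at $k=k'$, so (7) and (8) define an open set of parameters.

For $a=4$ and $b=2$, this set meets the line $k=k'$ in $1<k<3/2$, the chaotic interval reported in [1]. It also contains, for example, $(k,k')=(1.25,1.2)$ and $(1.25,1.26)$.

**Theorem 1.** *Under (7) and (8), the pair has a forward invariant set $\Delta$ with nonempty interior, at every point of which*
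$$\lambda_1^-\ge\log\theta>0,\qquad \theta=\min\left(\beta,\ \sqrt{c-\beta^2},\ \mu_+\right).$$

The proof follows successive returns to the edge $x=1$, as is done for degenerate two-piece maps in [2, 3].

### 3.1 $k\ge k'$

Here $0\le\mu_-<1$. Put $r_0=\beta+\mu_-$, so that $y^*=\mu_+r_0=c-\beta r_0$. Let

$$\Delta=\{0<x\le1,\ \ r_0x\le y\le y^*x\}.$$

It has interior because $\mu_+>1$. For a point of $\Delta$ with $r=y/x$, we have $\mu_-<a-r\le\mu_+$. Hence $u>0$, and

$$\frac vu=\beta+\frac D{a-r}\ge r_0,\qquad r-\frac vu=\frac{(r-r_0)(\beta+\mu_+-r)}{a-r}\ge0 .$$

Also $0<v=(c-\beta r)x\le y^*<K$, so $y'=v$. If $u<1$, the new ratio $y'/x'$ lies in $[r_0,r]$. If $u\ge1$, then $x'=1$ and $r_0\le v\le y^*$. Thus $\Delta$ is invariant.

### 3.2 $k\le k'$

Now $D\le0$, so $c/\beta\le a$. Let

$$\Delta=\{0<x\le1,\ \ 0<y\le y^*,\ \ \beta x+D\le y<cx/\beta\}.$$

It has interior near $x=1$, because $y^*>0$ and $y^*-(\beta+D)=\beta[(a-1)(\beta+1)-c]>0$.

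On $\Delta$ we have $u>0$ and $v>0$. Moreover

$$v\le(c-\beta^2)x-\beta D\le y^*<K,$$

so $y'=v=\beta u+Dx\ge\beta x'+D$. If $u<1$, then $v\le\beta u<cx'/\beta$. If $u\ge1$, then $v\le y^*<c/\beta$. Again $\Delta$ is invariant.

### 3.3 Growth of perturbations

On $\Delta$ the inhibitory neuron is always linear, and the excitatory neuron is linear or on. Start with a perturbation of $y$ alone. After each step at which the excitatory neuron is on, the perturbation is again in $y$ alone. Cut the orbit into blocks after these steps.

Over a block of length $j$, including a final incomplete block, the $y$-component is multiplied by $(M^j)_{22}=-g_j$, where

$$g_0=-1,\qquad g_1=\beta,\qquad g_2=c-\beta^2,\qquad g_{j+1}=Tg_j-Dg_{j-1}.$$

If $D\ge0$, then $g_{j+1}-\mu_+g_j=\mu_-^{\,j}(\beta+\mu_+)\ge0$. Hence $g_j\ge\theta^j$ for all $j\ge1$.

If $D\le0$, then $T>0$ and $T\theta-D\ge\theta^2$, since $\mu_-<\theta\le\mu_+$. The same bound follows by induction from $j=1,2$.

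The perturbation thus grows by at least $\theta^n$ in $n$ steps, which proves Theorem 1. ∎

## 4. Extension to Large Networks

We now drop all restrictions on $N$, $W$ and $\tau$.

### 4.1 Limits valid for all weights

**Theorem 2.** *For every network (1) and Lebesgue-almost every initial state,*

$$\lambda_1^+\le\log(2N-1),\qquad \Lambda_m^+\le\log\min(A_m,B_m)\quad(1\le m\le N).$$

*In particular,*

$$\lambda_N^+\le0,\qquad \Lambda_{N-1}^+\le\log3,\qquad \lambda_m^+\le\log\frac{2eN}m,\qquad \Lambda_m^+\le N\log\gamma+\log2 .$$

*Proof.* Fix sets $I$ and $I'$ of $m$ coordinates. Let $\delta_n(x)$ be the minor of $J_n(x)$ with rows $I$ and columns $I'$. Fixing the coordinates outside $I'$ gives an $m$-dimensional slice $S$ of $Q$.

Let $\phi:S\to[0,1]^m$ consist of the $I$-coordinates of $F^n$. Changing variables on each cylinder gives

$$\int_S|\delta_n|=\int_{[0,1]^m}\nu(y)\,dy.$$

Here $\nu(y)$ counts the words with nonzero minor whose cylinder contains a point of $\phi^{-1}(y)$. We bound $\nu$ in two ways.

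*Forward.* Once $\omega_1,\dots,\omega_{t-1}$ are fixed, $u_t$ is affine on $S$. Lemma 1 leaves at most $A_m$ choices for $\omega_t$. When $m=1$, a nonzero minor leaves at most $2N-1$ choices.

*Backward.* Once $\omega_{t+1},\dots,\omega_n$ are fixed, the equation $\phi=y$ reads $Cx_t=y-y_0$. The matrix $C$ and the vector $y_0$ depend only on those patterns, and $C$ has rank $m$ because the minor is nonzero. The pattern $\omega_t$ is the open face containing $x_t$. For almost every $y$, Lemma 2 leaves at most $B_m$ choices for it.

Let $R=\min(A_m,B_m)$, with $A_1$ replaced by $2N-1$. Then $\nu\le R^n$ almost everywhere, and integrating over the slices gives $\int_Q|\delta_n|\le R^n$.

The set where $|\delta_n|>n^2R^n$ therefore has measure at most $n^{-2}$. By the Borel–Cantelli lemma, almost every point lies in only finitely many of these sets. The product $s_1\cdots s_m$ is at most the sum of the absolute values of all $m\times m$ minors, so $\Lambda_m^+\le\log R$.

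The remaining statements follow from Lemma 2, (2), (5) and (6). ∎

Thus no increase of the gain can push the largest observable exponent above $\log(2N-1)$. For a pair with any weights and thresholds, at most one exponent is positive, and it is at most $\log3$.

### 4.2 Networks that reach the limits

**Theorem 3.** *Let $1\le m\le N-1$, and let $r_1,\dots,r_m$ be positive integers with sum $N$. For every $\epsilon>0$ there are an open set of parameters $(W,\tau)$ and a set $\Omega\subset Q$ with nonempty interior such that, for all these parameters, $F(\Omega)\subset\Omega$ and*

$$\lambda_m^-\ge\frac1m\sum_{j=1}^m\log(2r_j-1)-\epsilon,\qquad \lambda_{m+1}^+<0\qquad\text{throughout }\Omega .$$

*The open set contains fully connected networks obeying Dale's law.*

The construction combines folding maps, as in [10], with a cyclic arrangement of interval maps, as in [4].

*Proof.* A group of $r$ neurons with a common input $z$ can produce a zigzag with $\ell=2r-1$ branches:

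$$Z_r(z)=\ell\,\sigma(z)+\sum_{i=2}^r2(-1)^{i-1}(\ell-2i+2)\;\sigma\!\left(\frac{\ell z-i+1}{\ell-2i+2}\right).$$

Neuron $i$ is linear when $i-1<\ell z<\ell-i+1$, and these intervals are nested. When exactly the first $i$ neurons are linear, the slope is $(-1)^{i-1}\ell$. Hence $Z_r$ maps each of $\ell$ equal subintervals of $[0,1]$ onto $[0,1]$.

Arrange $m$ groups in a ring:

$$z_j'=\delta+(1-2\delta)Z_{r_j}(z_{j+1}),\qquad j \bmod m, \tag{9}$$

with $\delta>0$ small. This is a network (1) with $z=Vx+z^0$, $u=Uz-\tau^0$ and weight matrix $W_0=UV$. The $N\times m$ matrix $U$ is injective and nonnegative. The $m\times N$ matrix $V$ has rank $m$ and one nonzero entry in each column.

So $W_0$ obeys Dale's law. Its zero entries can be given arbitrarily small values with the sign of their column.

For each pattern occurring at some $z\in(0,1)^m$, the matrix $VP_\omega U$ is a weighted cyclic permutation with entries $\pm(1-2\delta)(2r_j-1)$. After one fixed rescaling of the coordinates $z_j$, it equals $\rho O_\omega$, where $O_\omega$ is orthogonal and

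$$\rho=(1-2\delta)\prod_j(2r_j-1)^{1/m}.$$

Since $m<N$, we have $\rho>1$ for small $\delta$.

In the original coordinates, let $\Omega$ be the set of $x\in Q$ with $z\in[\delta/2,1-\delta/2]^m$. The map (9) takes values in $[\delta,1-\delta]^m$. Therefore $\Omega$ has interior, and it remains invariant when $W_0$ and $\tau$ are perturbed by a small amount $\zeta$.

Within a group, different neurons change state at different values of $z$. So at most one of them is near a change of state at any time, and both of its possible states already occur for (9). The perturbation therefore creates no new patterns on $\Omega$.

Write a tangent vector as $v=U\xi+\eta$, with $\eta$ orthogonal to the range of $U$. For the perturbed matrix $W$, the vector $WP_\omega v$ has components

$$\xi'=\rho O_\omega\xi+O(|\eta|+\zeta|\xi|),\qquad \eta'=O(\zeta|\xi|+\zeta|\eta|).$$

For small $\zeta$, the cone $|\eta|\le\sqrt\zeta\,|\xi|$ is invariant. Inside it, $|\xi|$ grows at each step by a factor of at least $\rho-O(\sqrt\zeta)$.

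The matrix $W$ maps the $m$-dimensional row space of $V$ injectively into this cone. Since $WJ_n=(WP_{\omega_n})\cdots(WP_{\omega_1})W$, we get

$$\lambda_m^-\ge\log\big(\rho-O(\sqrt\zeta)\big)>0 .$$

Finally, $W_0$ has rank $m$, so the $(m+1)$th exterior power of $W$ has norm $O(\zeta)$. Thus $s_1\cdots s_{m+1}\le(O(\zeta))^n$. As $s_1\cdots s_m\ge1$ for large $n$, it follows that $\lambda_{m+1}^+<0$. Taking $\delta$ and then $\zeta$ small completes the proof. ∎

**Corollary.** *For $N\ge2$, consider all networks of $N$ neurons, and the behavior that can occur on a set of initial states of positive measure.*

1. *The supremum of the largest Lyapunov exponent is exactly $\log(2N-1)$.*
2. *The greatest number of positive exponents is exactly $N-1$, and the supremum of the sum of the first $N-1$ exponents is exactly $\log3$.*
3. *For $m\le N/2$, the supremum of the $m$th exponent lies between $\log(N/m)$ and $\log(N/m)+\log(2e)$.*
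4. *The supremum of the sum of the positive exponents lies between $\lfloor N/2\rfloor\log3$ and $N\log\gamma+\log2$.*

*Proof.* The upper bounds are Theorem 2. For the lower bounds, apply Theorem 3 as follows. In (1), take $m=1$. In (2), take $m=N-1$. In (3), take all $r_j\ge\lfloor N/m\rfloor$, and use $2\lfloor N/m\rfloor-1>N/m$. In (4), take $m=\lfloor N/2\rfloor$ and all $r_j\ge2$. ∎

## 5. Information Production with Chaos

Theorem 2 concerns typical orbits. The number of distinct activity sequences that a network can generate also depends on exceptional orbits, such as those on a chaotic repeller. We now bound this number.

**Counting activity sequences.** Let $p_n$ be the number of nonempty cylinders of length $n$. For later use, we allow $W$ and $\tau$ to change at each time step.

**Theorem 4.** *For all weights and thresholds,* $p_n\le\big(4N(n+1)\big)^N\,\big(2\gamma^N\big)^n$.

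*Proof.* *Step 1: generic thresholds.* Choose a point in each nonempty cylinder. Replace $u_t$ by $(1+2\epsilon_t)u_t-\epsilon_t$, where $0<\epsilon_1\ll\dots\ll\epsilon_n\ll1$.

The chosen points keep their words, and all inequalities on their inputs become strict. This survives a further small change of the thresholds. It therefore suffices to count cylinders with nonempty interior, for generic thresholds.

A *constraint* is one of the $2N(n+1)$ equations $x_{0,i}=e$ or $u_{t,i}=e$, with $e\in\{0,1\}$. Given a word, each constraint is affine in $x_0$, and its linear part does not depend on the thresholds.

The threshold $\tau_{t,i}$ enters $u_{t,i}$ with coefficient $-1$, and enters no other input at a time $\le t$. So the constant terms of constraints on distinct inputs can be varied independently. For generic thresholds and every word, the following then hold:

- Constraints with a common solution are linearly independent.
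- Independent constraints at times later than $t$, written as equations for $x_t$, define a flat to which Lemma 2 applies.

*Step 2: reduction to vertices.* The closure of each cylinder is a polytope, and exactly $N$ constraints hold at any of its vertices. A vertex belongs to at most $2^N$ such closures, since only a neuron lying on a constraint has a choice of state.

There are at most $(2N(n+1))^N$ sets of $N$ constraints. Fix one such set. It remains to show that there are at most $(2\gamma^N)^n$ points of $Q$ at which exactly these constraints hold. Each such point is determined by its own word, so we count their words.

*Step 3: the two counts.* Let $m_t$ be the number of the fixed constraints at times later than $t$.

Given $\omega_1,\dots,\omega_{t-1}$, the other $N-m_t$ constraints confine $x_0$ to a flat of dimension $m_t$, on which $u_t$ is affine. Lemma 1 leaves at most $A_{m_t}$ choices for $\omega_t$.

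Given $\omega_{t+1},\dots,\omega_n$, the later constraints are $m_t$ equations for $x_t$. They are independent, because their pull-backs to $x_0$ are independent. Lemma 2 leaves at most $B_{m_t}$ choices for $\omega_t$.

With $\Sigma=\sum_{t=1}^n m_t$, the bounds (2) and (5) show that the number of words is at most

$$\min\Big\{(5/3)^{Nn}\,3^{\Sigma},\ \ 2^n(11/3)^{Nn}(3/7)^{\Sigma}\Big\}.$$

Use the first term if $\Sigma\le\kappa Nn$, and the second otherwise. By (6), the result is at most $2^n\gamma^{Nn}$. ∎

**Topological entropy.** Let $H(N)$ be the supremum of the topological entropy of $F$ over all networks (1) with $N$ neurons.

**Theorem 5.** *We have $H(2)=\log3$ and $H(3)=\log5$. For all $N$ and all $p\ge2$,*

$$\log(2N-1)\le H(N)\le N\log\gamma,\qquad H(2p-1)\ge\log(3^p-2^p).$$

*The limit of $H(N)/N$ exists and lies between $\frac17\log65$ and $\log\gamma$, that is, between 0.86 and 1.38 bits.*

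*Proof.* *Upper bound for all $N$.* The entropy is at most $\limsup\frac1n\log p_n$, by the following familiar argument (compare [18]). The orbit segments starting in one cylinder lie in an $N$-dimensional flat, and have diameter at most 1 in the maximum norm. By comparing volumes, at most $(1+2/\epsilon)^N$ of them can be $\epsilon$-separated.

Theorem 4 now gives $H(N)\le N\log\gamma+\log2$. Entropy is additive for uncoupled networks, so $H$ is superadditive. Applying the bound to many uncoupled copies removes the term $\log2$. Superadditivity also shows that $H(N)/N$ converges to its supremum.

*Upper bounds for $N=2,3$.* Let $c_j$ be the greatest number of words of length $j$ that can start from a segment. Lemma 1 gives $c_j\le(2N-1)c_{j-1}+2$, and hence $c_j\le2(2N-1)^j$.

Call a pattern *wide* if at least two of its neurons are linear. After any other pattern, the state lies on an edge of $Q$. If $w_n$ counts the words consisting only of wide patterns, with $w_0=1$, then

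$$p_n\le w_n+\sum_{t=1}^nw_{t-1}\,3^N\cdot2(2N-1)^{n-t}. \tag{10}$$

For $N=2$ we have $w_n\le1$, so $p_n=O(3^n)$.

For $N=3$ there are seven wide patterns, and a line meets at most three of them. Indeed, along a line, the set of neurons that have yet to enter their linear range shrinks, and the set that have left it grows. These two sets have sizes $(1,0)$, $(0,0)$ or $(0,1)$ at a wide pattern, and each case determines the pattern. A neuron that is saturated along the whole line only reduces the count.

Repeat the proof of Theorem 4 for the cylinders counted by $w_n$. The word of a vertex differs from that of its cylinder at no more than three times. At every other time, the numbers of choices are bounded as follows.

| $m_t$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| forward | 1 | 3 | 7 | 7 |
| backward | 7 | 7 | 3 | 1 |

Each column has product at most 21. The smaller of the two total counts is at most their geometric mean, so $w_n=O(n^3\,21^{n/2})$. Since $\sqrt{21}<5$, (10) gives $p_n=O(5^n)$.

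*Lower bounds.* Any map $G(z)=V\sigma(Uz-\tau^0)+z^0$, restricted to the compact set $VQ+z^0$, is a factor of the network with $W=UV$, through $z=Vx+z^0$. Its entropy is therefore a lower bound for that of the network. Taking $G=Z_N$ gives $H(N)\ge\log(2N-1)$.

For the other lower bound, let $z$ range over the hyperplane $\sum_{i=1}^pz_i=0$. For small $\eta>0$, define

$$f_i=\sigma\!\left(\frac{z_i-1/(2p)}{\eta}\right),\qquad \bar f=\frac1p\sum_if_i,\qquad \Phi_i(z)=f_i-\bar f-z_i .$$

Take any pattern of these $p$ neurons with $n_0\ge1$ off, $n_1$ on and $n_*$ linear. Put

$$\vartheta=\frac{n_1+1/2}{p-n_*/(1-\eta)} .$$

As $\eta\to0$, $\vartheta$ tends to $(n_1+\frac12)/(n_0+n_1)$, which lies in $(0,1)$.

Assign to $f_i$ the value $0$, $1$ or $\vartheta/(1-\eta)$ according to the state of neuron $i$, and set $z_i=f_i-\bar f$. Then $\vartheta=\bar f+1/(2p)$, so the input of neuron $i$ is $(f_i-\vartheta)/\eta$. For small $\eta$, this input lies strictly inside the prescribed range and reproduces $f_i$.

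Thus $\Phi$ has $3^p-2^p$ zeros with $|z_i|\le1$, each interior to a different linear piece. On a piece the derivative has the form $\eta^{-1}L-\mathrm{Id}$, with $L$ independent of $\eta$. It is invertible for all but finitely many $\eta$.

Add $p-1$ neurons $\sigma((z_i+2)/4)$, for $i<p$. They reproduce $z$ on the box $|z_i|\le2$, $i<p$. For any constant $g$, a map $G$ of the above form with $2p-1$ neurons therefore equals $g\Phi$ on this box.

For large $g$, it has $3^p-2^p$ contracting inverse branches, which map the box into disjoint neighborhoods of the zeros. So $G$ contains the full shift on $3^p-2^p$ symbols. The choice $p=4$ gives $H(7)\ge\log65$, and hence the lower bound on the limit. ∎

**Deep rectifier networks.** Since Theorem 4 allows time-dependent weights, it also applies to feed-forward networks with activation $\sigma$. It replaces the trivial base 3 per neuron by $\gamma$. A similar gain holds for the activation $\max(0,u)$.

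**Theorem 6.** *A ReLU network with $n$ layers of width at most $N$, and any input dimension, has at most*

$$\big(4N(n+1)\big)^N\,(10/3)^n\,(1.976)^{Nn}$$

*activation patterns, and hence at most this many linear regions.*

*Proof.* The first layer depends on at most $N$ linear combinations of the input. After padding, we may take all widths and the input dimension equal to $N$.

Choose one input for each activation pattern, and rescale so that these inputs lie in $Q$. Scaling the layers by small positive constants preserves the patterns and keeps every $u_{t,i}$ below 1 on $Q$. We now have a network as in Theorem 4 in which no neuron is ever on.

In the forward count, only one hyperplane per neuron matters. So $A_m$ is replaced by

$$\sum_{j\le m}\binom Nj\le(7/4)^N(4/3)^m .$$

In the backward count, the open faces of $Q$ that occur lie in distinct open faces of the simplex $\{x\ge0,\ \sum_i x_i\le N\}$. Apply the proof of Lemma 2 to this simplex, with (4) replaced by a polynomial ring in $N+1$ variables. Then $B_m$ is replaced by $2(2/q)^{d/2}(1-q)^{-m-1}$. At $q=2/5$ this equals

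$$\tfrac{10}3\;5^{N/2}\,(\sqrt5/3)^m .$$

Apart from the factor $10/3$, the two bounds agree at $m=\kappa'N$, where

$$\kappa'=\frac{\log(4\sqrt5/7)}{\log(4/\sqrt5)}=0.4214\ldots,\qquad \tfrac74\left(\tfrac43\right)^{\kappa'}=1.9755\ldots$$

The rest of the proof of Theorem 4 is unchanged. ∎

For $N\ge160$, the factor per layer in Theorem 6 is below the factor $2^{N-1}$ of [12]. The ratio of the two decays exponentially with $N$.

## 6. Discussion and Future Work

The rank-one networks of [1] have at most one unstable direction. Without that restriction there can be as many as $N-1$, on open sets of weights, and the total rate of expansion can grow linearly with $N$. There is a trade-off between these properties. A single direction can be stretched by almost $2N-1$ per step, whereas $N-1$ directions together can be stretched by no more than 3.

Several questions are not settled here. The limiting entropy per neuron is only located between 0.86 and 1.38 bits. The lower value comes from a repeller in a network that need not obey Dale's law. For chaos on a set of positive measure, our construction gives $\frac12\log_23\approx0.79$ bits per neuron.

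The supremum of $\Lambda_m^+$ is known exactly for $m=1$ and $m=N-1$. For $N/2<m<N-1$, with $d=N-m$, our bounds are $d\log3$ from below and $\frac d2\log(N/d)+O(d)$ from above. The latter follows from (3) with $q=d/4N$. It would be interesting to know whether the logarithm can be removed.

The upper bounds hold for all thresholds, but the extremal networks use nonzero ones. For the zero-threshold pair, conditions (7) and (8) are sufficient for chaos and are not claimed to be necessary. A complete phase diagram for that pair remains to be found.

## References

1. S. Sinha, Chaotic dynamics in iterated map neural networks with piecewise linear activation function, arXiv:chao-dyn/9903009.
2. P. Kowalczyk, Robust chaos and border-collision bifurcations in non-invertible piecewise-linear maps, *Nonlinearity* 18 (2005), 485–504.
3. D. J. W. Simpson, The two-dimensional border-collision normal form with a zero determinant, arXiv:2408.04790; One-dimensional first return maps for the two-dimensional border-collision normal form with a zero determinant, arXiv:2606.08901.
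4. P. Glendinning, Bifurcation from stable fixed point to $N$-dimensional attractor in the border collision normal form, *Nonlinearity* 28 (2015), 3457–3464.
5. I. Ghosh and D. J. W. Simpson, Robust chaos in $\mathbb R^n$, arXiv:2410.22563.
6. R. Engelken, F. Wolf and L. F. Abbott, Lyapunov spectra of chaotic recurrent neural networks, arXiv:2006.02427.
7. D. G. Clark, Lyapunov spectrum of random neural networks, arXiv:2610.12426.
8. B. Siri, H. Berry, B. Cessac, B. Delord and M. Quoy, A mathematical analysis of the effects of Hebbian learning rules on the dynamics and structure of discrete-time random recurrent neural networks, arXiv:0705.3690.
9. K. Bu, Y. Zhang and Q. Luo, Depth-width trade-offs for neural networks via topological entropy, arXiv:2010.07587.
10. G. Montúfar, R. Pascanu, K. Cho and Y. Bengio, On the number of linear regions of deep neural networks, arXiv:1402.1869.
11. T. Serra, C. Tjandraatmadja and S. Ramalingam, Bounding and counting linear regions of deep neural networks, arXiv:1711.02114.
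12. P. Hinz and S. van de Geer, A framework for the construction of upper bounds on the number of affine linear regions of ReLU feed-forward neural networks, arXiv:1806.01918.
13. P. Hinz, Using activation histograms to bound the number of affine regions in ReLU feed-forward neural networks, arXiv:2103.17174.
14. P. McMullen, The maximum numbers of faces of a convex polytope, *Mathematika* 17 (1970), 179–184.
15. R. P. Stanley, *Combinatorics and Commutative Algebra*, 2nd ed., Birkhäuser, 1996.
16. I. Novik, Face numbers: the upper bound side of the story, *Proc. Int. Cong. Math. 2022*, vol. 6, 4622–4644.
17. H. Keiding, On the maximal number of Nash equilibria in an $n\times n$ bimatrix game, *Games Econ. Behav.* 21 (1997), 148–160.
18. J. Buzzi, Intrinsic ergodicity of affine maps in $[0,1]^d$, *Monatsh. Math.* 124 (1997), 97–118.
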